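# A short proof of Hasanvand's theorem on partition-connected subgraphs with small degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasanvand gave a toughness-type condition under which a graph has an $l$-partition-connected spanning subgraph with prescribed degree bounds, where $l$ is intersecting supermodular. We give a short, self-contained proof of this theorem and of its sharper form. The proof uses one submodular inequality, one maximality argument and an edge count. It needs no induction and no outside theorem.

## 1. Introduction

Let $G=(V,E)$ be a finite loopless graph, with parallel edges allowed. We identify a spanning subgraph with its edge set $F\subseteq E$ and write $d_F(v)$ for its degrees. An edge is *inside* $A\subseteq V$ if both its ends lie in $A$, and $e_F(A)$ counts the edges of $F$ inside $A$. For a family $P$ of disjoint vertex sets, $e_F(P)$ counts the edges of $F$ joining different members of $P$. We write $e_G$ for $e_E$.

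Let $l:2^V\to\mathbb Z$ satisfy $l(\emptyset)=0$, and write $l(v)=l(\{v\})$. The function $l$ is

- *intersecting supermodular* if $l(A\cap B)+l(A\cup B)\ge l(A)+l(B)$ whenever $A\cap B\ne\emptyset$;
- *subadditive* if $l(A\cup B)\le l(A)+l(B)$ whenever $A\cap B=\emptyset$;
- *element-subadditive* if the last inequality holds whenever $A\cap B=\emptyset$ and $|B|=1$.

A spanning subgraph $F$ is *$l$-partition-connected* if $e_F(P)\ge\sum_{A\in P}l(A)-l(V)$ for every partition $P$ of $V$. For $S\subseteq V$, put
$$\Theta_l(G-S)=\max\Big\{\sum_{A\in P}l(A)-e_G(P):\ P\text{ is a partition of }V\setminus S\Big\},$$
which is $0$ when $S=V$. If $G$ is $l$-partition-connected, let $e_G^*(S)$ be the maximum of $e_H(S)$ over its edge-minimal $l$-partition-connected spanning subgraphs $H$.

**Theorem 1 (Hasanvand [7]).** *Let $l$ be intersecting supermodular and element-subadditive. Let $X\subseteq V$, $\lambda\in[0,1]$ and $\eta:X\to\mathbb R$. Suppose that for all $S\subseteq X$,*
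$$\Theta_l(G-S)<1+\sum_{v\in S}\big(\eta(v)-2l(v)\big)+l(V)+l(S)-\lambda\big(e_G(S)+l(S)\big).\tag{1}$$
*Then $G$ has an $l$-partition-connected spanning subgraph $H$ with*
$$d_H(v)\le\lceil\eta(v)-\lambda l(v)\rceil\qquad\text{for all }v\in X.$$
*For $l$-partition-connected $G$, the same holds with $e_G^*(S)$ in place of $e_G(S)$ in (1).*

This contains the main theorem of [7], Theorem 1.2, which assumes that $l$ is subadditive and has "$\le$" in place of "$<1+$". The version with $e_G^*$ is the sharper Theorem 3.5 of [7].

### Previous work

When $l=1$ on nonempty sets, $X=V$, $\lambda=0$ and $\eta$ is a constant integer, Theorem 1 is Win's theorem on spanning trees of bounded degree [12]. Win's theorem was extended by Ellingham and Zha [5], by Ellingham, Nam and Voss [4], and by Hasanvand [8, 9].

The only proof of Theorem 1 that I know is the original one. It first develops partition-connected components, contraction, minimal partition-connected graphs and edge exchanges [7, 2.1–2.7]. It then takes a subgraph of minimum total degree excess and recursively defines vertex sets $V_1\subseteq V_2\subseteq\cdots$. An induction compares the components left after deleting successive sets [7, Theorem 3.1]. The later treatment of constant $l$ in [9] uses the same layered induction.

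The two alternative proofs in [7, Theorems 3.9 and 7.17] cover only $\lambda=1$ with $e_G(S)$. They rely on Frank's orientation theorem and on a packing theorem, respectively.

### What is new

The new contribution is the proof, and specifically the proof of Lemma 3. We fix a largest sparse edge set obeying the degree bounds. We call a tight vertex set *flexible* if each of its vertices can be brought below its bound by rearranging edges inside the set. Flexibility passes immediately to unions of intersecting sets, and the maximal flexible sets give the partition needed in $\Theta_l$. This removes the layers, the induction and the degree excess, as well as the theory of partition-connected components and contraction.

The idea of lowering a degree by a local rearrangement goes back, for trees, to Win [12] and to Fürer and Raghavachari [6]. The algorithm of [6] builds sets with this property by repeated merging, and the property is verified recursively; see the "atoms" of Bhattacharya, Farokhnejad and Wang [1]. Here the property itself is the definition.

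The facts in Lemma 2 are standard [3, 7, 10]. Shan [11] also uses tight sets, with replacement and exchange of edges, for a related problem on sparse matchings.

Sections 2–4 contain the entire proof. The appendix, which they do not use, reconciles the two definitions of $\Theta_l$ in [7] and proves the packing theorem of that paper.

## 2. Sparse sets and tight sets

Let $l$ be as in Theorem 1. For $A\subseteq V$ and $F\subseteq E$, put
$$p(A)=\sum_{v\in A}l(v)-l(A),\qquad s_F(A)=p(A)-e_F(A).$$
We call $s_F(A)$ the *slack* of $A$. The edge set $F$ is *sparse* if $s_F(A)\ge0$ for all $A$. The vertex set $A$ is *$F$-tight* if $s_F(A)=0$.

The function $p$ vanishes on the empty set and on singletons, and element-subadditivity says that $p$ is nondecreasing. In particular, the empty edge set is sparse and singletons are always tight. Since $e_F$ is supermodular, every $F\subseteq E$, sparse or not, satisfies
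$$s_F(A)+s_F(B)\ge s_F(A\cap B)+s_F(A\cup B)\qquad\text{whenever }A\cap B\neq\emptyset.\tag{2}$$

**Lemma 2.** *Let $F$ be sparse.*

*(i) The union and the intersection of two intersecting $F$-tight sets are $F$-tight.*

*(ii) Suppose that $e=xy\in E\setminus F$ and $F+e$ is not sparse. Then there is a unique minimal $F$-tight set $Q$ containing $x$ and $y$. For $f\in F$, the set $F+e-f$ is sparse if and only if $f$ is inside $Q$.*

*(iii) If $|F|\ge p(V)$, then $F$ is $l$-partition-connected.*

*Proof.* Part (i) is immediate from (2).

For (ii), the sets of negative slack for $F+e$ are exactly the $F$-tight sets containing $x$ and $y$, and each has slack $-1$. By (i), their intersection $Q$ is one of them. Deleting $f$ repairs all of them exactly when $f$ is inside $Q$.

For (iii), every partition $P$ of $V$ satisfies
$$e_F(P)=|F|-\sum_{A\in P}e_F(A)\ge p(V)-\sum_{A\in P}p(A)=\sum_{A\in P}l(A)-l(V).\qquad\square$$

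## 3. The key lemma

**Lemma 3.** *Let $h:V\to\mathbb Z_{\ge0}$, and let $F$ be a sparse set of maximum size subject to $d_F\le h$. Then there are a set $S\subseteq V$ and a partition $P$ of $V\setminus S$ into $F$-tight sets such that*

*(a) $d_F(v)=h(v)$ for every $v\in S$;*

*(b) every edge of $G$ joining different members of $P$ belongs to $F$.*

*Proof.* Call an edge set $K$ *optimal* if it is sparse, $d_K\le h$ and $|K|=|F|$. Call a nonempty $F$-tight set $A$ *flexible* if, for every $v\in A$, some optimal set $K$ differs from $F$ only inside $A$ and has $d_K(v)<h(v)$.

The union of two intersecting flexible sets is flexible: it is tight by Lemma 2(i), and the same sets $K$ serve as witnesses. So the maximal flexible sets are disjoint. Let $P$ be the family of these sets, and let $S$ be the set of remaining vertices. If $d_F(v)<h(v)$, then $\{v\}$ is flexible, with $K=F$. This proves (a).

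Suppose that (b) fails for an edge $e=xy\notin F$, where $x\in A$, $y\in B$, and $A,B\in P$ are distinct. We find a flexible set containing $A\cup B$, which contradicts the maximality of $A$.

**Step 1: make room at both ends of $e$.** Let $F_x$ be a witness for $x$ in $A$, and let $F_y$ be a witness for $y$ in $B$. Make both changes at once: let $K$ agree with $F_x$ inside $A$, with $F_y$ inside $B$, and with $F$ elsewhere. Then $|K|=|F|$ and $e\notin K$. Also $d_K=d_{F_x}$ on $A$ and $d_K=d_{F_y}$ outside $A$, so $d_{K+e}\le h$.

We check that $K$ is sparse. The sets $K$ and $F_y$ have the same size and differ only inside $A$. Hence $s_K=s_{F_y}\ge0$ on every set that contains $A$ or is disjoint from $A$. On subsets of $A$ we have $s_K=s_{F_x}\ge0$, and $s_K(A)=s_{F_x}(A)=s_F(A)=0$. For every set $Y$ meeting $A$, inequality (2) now gives
$$s_K(Y)\ge s_K(Y\cap A)+s_K(Y\cup A)\ge0.$$

**Step 2: exchange $e$ for another edge.** By the choice of $F$, the larger set $K+e$ is not sparse. Let $Q$ be the minimal $K$-tight set containing $x$ and $y$, and put
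$$Z=A\cup Q\cup B.$$
We saw that $A$ is $K$-tight, and by symmetry so is $B$. Thus $Z$ is $K$-tight by Lemma 2(i). It is also $F$-tight, because $K$ and $F$ have the same size and differ only inside $Z$.

The vertices of $A\cup B$ already have witnesses. Let $z\in Q\setminus(A\cup B)$. By the minimality of $Q$ and the monotonicity of $p$,
$$e_K(Q-z)<p(Q-z)\le p(Q)=e_K(Q).$$
So some edge $f\in K$ inside $Q$ is incident with $z$. By Lemma 2(ii), the set $K+e-f$ is sparse, and hence optimal. It differs from $F$ only inside $Z$, and its degree at $z$ is $d_K(z)-1<h(z)$. Therefore $Z$ is flexible, which is the desired contradiction. $\square$

## 4. Proof of Theorem 1

Put $h(v)=\lceil\eta(v)-\lambda l(v)\rceil$ for $v\in X$, and $h(v)=d_G(v)+1$ for $v\notin X$. The right side of (1) equals
$$1+l(V)+\sum_{v\in S}\big(\eta(v)-\lambda l(v)-l(v)\big)-\big[\lambda e_G(S)+(1-\lambda)p(S)\big].$$
If $F$ is sparse, then $e_F(S)\le e_G(S)$ and $e_F(S)\le p(S)$, so the square bracket is at least $e_F(S)$. By integrality, for every sparse $F$ and every $S\subseteq X$,
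$$\Theta_l(G-S)\le l(V)+\sum_{v\in S}\big(h(v)-l(v)\big)-e_F(S).\tag{3}$$
For $v\in X$, take $S=\{v\}$ and $F=\emptyset$. Since $\Theta_l(G-v)\ge l(V-v)$, we get $h(v)\ge l(V-v)+l(v)-l(V)\ge0$. So Lemma 3 applies.

Take $F$, $S$ and $P$ as in Lemma 3. By (a), $S\subseteq X$. Count separately the edges of $F$ inside members of $P$, those between members of $P$, and those meeting $S$:
$$
\begin{aligned}
|F|&=\sum_{A\in P}p(A)+e_G(P)+\Big(\sum_{v\in S}h(v)-e_F(S)\Big)\\
&\ge\sum_{v\in V\setminus S}l(v)-\Theta_l(G-S)+\sum_{v\in S}h(v)-e_F(S)\\
&\ge\sum_{v\in V}l(v)-l(V)=p(V).
\end{aligned}
$$
The first inequality follows from the definition of $\Theta_l$, and the second is (3). By Lemma 2(iii), $F$ is $l$-partition-connected. Since $d_F\le h$, we may take $H=F$.

**The version with $e_G^*$.** The only property of $e_G(S)$ used above is that $e_F(S)\le e_G(S)$ for all sparse $F$. So it suffices to show that, when $G$ is $l$-partition-connected, every sparse set lies in an edge-minimal $l$-partition-connected spanning subgraph.

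Extend the given set to a maximal sparse set $M$. By Lemma 2(i), the maximal $M$-tight sets form a partition $R$ of $V$. By Lemma 2(ii), every edge joining different members of $R$ is in $M$. Hence
$$|M|=\sum_{A\in R}p(A)+e_G(R).\tag{4}$$
This is at least $p(V)$ because $G$ is $l$-partition-connected. So $M$ is $l$-partition-connected by Lemma 2(iii). It is edge-minimal because $|M|\le p(V)$, while the partition into singletons requires $p(V)$ edges. $\blacksquare$

## Appendix. Two complements

### A. The two definitions of $\Theta_l$

We used the definition of $\Theta_l$ from the abstract of [7]. The body of [7] instead evaluates $\sum_{A\in P}l(A)-e_G(P)$ at the partition into maximal sets inducing $l$-partition-connected subgraphs, and proves that the two definitions agree. Here is a direct check.

In any graph $G$, take $M$ and $R$ as in (4). Every partition $P$ satisfies $|M|\le\sum_{A\in P}p(A)+e_G(P)$, so $R$ attains the maximum defining $\Theta_l(G)$. Each $A\in R$ induces an $l$-partition-connected subgraph, by Lemma 2(iii) applied in $G[A]$.

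Conversely, let $G[Y]$ be $l$-partition-connected, with $Y\ne\emptyset$. Let $A_1,\dots,A_k$ be the members of $R$ meeting $Y$, and let $U$ be their union. At least $p(Y)-\sum_jp(A_j\cap Y)$ edges join different sets $A_j\cap Y$, and all of them lie in $M$. Thus
$$e_M(U)\ge p(Y)+\sum_j\big(p(A_j)-p(A_j\cap Y)\big)\ge p(U).$$
The last step adds the $A_j$ to $Y$ one at a time, using (2) with $F=\emptyset$. So $U$ is $M$-tight and $k=1$. Hence $R$ is the partition used in [7].

### B. The packing theorem

Lemma 2 also gives a short proof of the other theorem announced in [7], which generalizes the Nash-Williams–Tutte theorem. The strategy is the usual exchange argument of [2, §3.5] and [7, §6].

**Theorem 4 ([7, Theorem 1.3]).** *Let $l_1,\dots,l_m$ be integer-valued, intersecting supermodular and subadditive, and let $l=\sum_i l_i$. Then $G$ is $l$-partition-connected if and only if it decomposes into edge-disjoint spanning subgraphs $H_1,\dots,H_m$ such that each $H_i$ is $l_i$-partition-connected.*

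*Proof.* For "if", add the partition inequalities.

For "only if", define $p_i$ from $l_i$ as in Section 2. Sparsity, slack and tightness for an edge set $F_i$ will refer to $p_i$. A *packing* is a tuple $(F_1,\dots,F_m)$ of disjoint sparse sets of maximum total size. A *swap* turns one packing into another by replacing one edge of one $F_i$ with an unused edge. Swaps are reversible, and we consider only the packings in one fixed equivalence class under sequences of swaps. Let $D$ be the set of edges unused by at least one of these packings, and let $P$ consist of the vertex sets of the components of $(V,D)$.

Fix $i$. If an edge $e$ is unused in a packing, then $F_i+e$ is not sparse. Let $Q_e$ be the set given by Lemma 2(ii), and let $C\in P$ contain the ends of $e$. Every edge of $F_i$ inside $Q_e$ can be swapped out, so it lies in $D$. Hence no edge of $F_i$ joins $Q_e\cap C$ to $Q_e\setminus C$, and subadditivity gives
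$$s_{F_i}(Q_e\cap C)+s_{F_i}(Q_e\setminus C)\le s_{F_i}(Q_e)=0.$$
So $Q_e\cap C$ is tight, and $Q_e\subseteq C$ by minimality.

Now fix any $C\in P$, and let $A$ be a largest subset of $C$ that is $F_i$-tight in some packing. It is nonempty, since singletons are tight. In any packing where $A$ is tight, each $Q_e$ is contained in $A$ or disjoint from $A$; otherwise $A\cup Q_e$ would be a larger tight subset of $C$. A swap bringing $e$ into $F_i$ removes an edge inside $Q_e$, so it keeps $A$ tight. Thus $A$ is tight in every packing of the class. Since $Q_e$ contains both ends of $e$, no edge of $D$ has exactly one end in $A$. Hence $A=C$.

So in each packing of the class, every member of $P$ is tight for every $F_i$, and every edge between members of $P$ is used. Therefore
$$\sum_i|F_i|=\sum_{C\in P}p(C)+e_G(P)\ge p(V)=\sum_i p_i(V).$$
Since $|F_i|\le p_i(V)$, equality holds for each $i$. By Lemma 2(iii), each $F_i$ is $l_i$-partition-connected. Adding the unused edges to $F_1$ gives the decomposition. $\square$
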